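\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XP}{\mathcal{X}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{A Short Proof that Projections of Group Shifts are Effective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
B\'eaur and Kari proved that forbidden patterns can be computed for the lower dimensional projections and the homomorphic images of a group shift, in every dimension and over every finite group. We give a short, self-contained proof of this theorem. A group shift is the set of bi-infinite paths in a graph whose vertices are configurations of one dimension less, and its image is obtained by labeling the vertices. The endpoints of the paths that carry a given label of length $n$ form a coset of a subgroup $\K_n$. As soon as $\K_n=\K_{n+1}$, the labels of length $n+1$ define the image. This reduces the problem to the same problem one dimension lower. The decidability of injectivity, surjectivity, nilpotency, periodicity, equicontinuity and sensitivity of group cellular automata follows.
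\end{abstract}

\section{Introduction}

A group shift is a set of colorings of the grid $\Z^d$ by a finite, possibly non-commutative, group $\G$ that is topologically closed, translation invariant, and a group under cell-wise multiplication. Its continuous endomorphisms that commute with translations are the group cellular automata. Kitchens and Schmidt~\cite{KS} showed that finitely many forbidden patterns suffice to describe any group shift. Projections and homomorphic images of group shifts therefore have such descriptions too, but the finiteness theorem does not say how large the patterns must be. The main result of B\'eaur and Kari~\cite[Lemma~4, Corollaries~3 and~4]{BK} is that the patterns can be computed. From this they derive algorithms for many properties that are undecidable for general cellular automata.

In this work we prove their result, in its full generality, from one observation: if two cosets of a subgroup are nested, then they are equal. We regard a $d$-dimensional group shift as the set of bi-infinite paths in a graph whose vertices are $(d-1)$-dimensional configurations, and its image as the set of labels of these paths. Let $\K_n$ be the group of endpoints of the paths labeled by $n$ identity elements. The observation shows that a single equality $\K_n=\K_{n+1}$ forces the image to be defined by the group $\LL_{n+1}$ of labels of length $n+1$ (Lemma~\ref{lem:coset}). Both $\K_n$ and $\LL_{n+1}$ are images of explicit $(d-1)$-dimensional group shifts, so they can be constructed recursively. The same lemma, with the trivial labeling, gives the projections to lower dimensions (Theorem~\ref{thm:main}).

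We know of two earlier approaches. The proof in~\cite{BK} treats projections and images by two interlocking inductions. Each enumerates upper approximations of the desired shift, using a membership algorithm that rests on the density of periodic points, and each has its own halting criterion. For images, the criterion requires a radius of synchronization, a cut-and-paste argument and a further induction on the width of slices. Salo~\cite{Salo24} removed the use of periodic points and extended the result to avoshifts on polycyclic groups, by showing that these are uniformly of finite type on a family of shapes called inductive intervals and that suitable forbidden patterns can be computed. On $\Z^d$, he later obtained such results from a structure theorem involving nondeterministic cellular automata~\cite{Salo25}. Our argument does not reach Salo's generality. For group shifts on $\Z^d$, however, it needs no periodic points, no approximations of the image, no membership algorithm and no theory of shapes. Besides compactness it uses only the descending chain condition of~\cite{KS}, whose short proof we include.

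Several ingredients are borrowed. Induction on the dimension by slicing is used in~\cite{BK}, and our chain $\K_n$ is a one-sided relative of the chain that defines the radius of synchronization there. That chain is made of slices of complete configurations, which have to be computed first, and it is compared with its limit. Ours is made of finite paths, whether or not they extend, and one repeated term is enough. This change accounts for the shorter proof. The coset structure goes back to Kitchens' work on one-dimensional group shifts~\cite{Kitchens} and is standard for group codes~\cite{FT}. In the language of automata, Lemma~\ref{lem:coset} says that the subset construction has finite memory, in the spirit of definite automata~\cite{PRS}.

Section~\ref{sec:prelim} fixes the terminology and proves the two classical facts that we need. Section~\ref{sec:shifts} contains the new proof. In Section~\ref{sec:ca} we deduce, along the lines of~\cite{BK}, the algorithms for group cellular automata.

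\section{Preliminaries}
\label{sec:prelim}

\subsection*{Symbolic dynamics}

Let $A$ be a finite alphabet and let $d\geq 0$, where $\Z^0$ consists of a single cell. The set $A^{\Z^d}$ of \emph{configurations} is compact in the product topology. The \emph{translation} by $\vec t\in\Z^d$ is given by $\tau^{\vec t}(c)(\vec u)=c(\vec u+\vec t)$. For $X\subseteq A^{\Z^d}$ and $D\subseteq\Z^d$ we write $X|_D=\{c|_D\mid c\in X\}$.

A \emph{pattern} is an element $p\in A^D$ with a finite \emph{domain} $D\subseteq\Z^d$. It \emph{appears} in $c$ if $\tau^{\vec t}(c)|_D=p$ for some $\vec t$. For a finite set $P$ of \emph{forbidden patterns}, the configurations in which no member of $P$ appears form the \emph{subshift of finite type} $\XP_P$. To \emph{give} or to \emph{construct} a subshift means to supply such a set $P$. The following fact is the compactness half of Wang's classical argument~\cite{Wang}.

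\begin{lemma}
\label{lem:semi}
There is a semi-algorithm that, given finite sets of patterns $P$ and $Q$, halts if and only if $\XP_P=\XP_Q$.
\end{lemma}

\begin{proof}
By translation invariance and compactness, $\XP_P\subseteq\XP_Q$ holds if and only if there is a box $B$, containing the domains of the members of $Q$, such that every pattern on $B$ that extends a member of $Q$ contains a translate of a member of $P$. Search for such a box, and then do the same with $P$ and $Q$ exchanged.
\end{proof}

When $d\geq 1$ we view a configuration $c$ as the sequence of its \emph{layers} $c_i\in A^{\Z^{d-1}}$, $i\in\Z$, where $c_i(\vec u)=c(i,\vec u)$. A $k$-tuple of layers is identified with a $(d-1)$-dimensional configuration over $A^k$. The \emph{$k$-slice} of a subshift $X$ is
\[
\pi^{(k)}(X)=\{(c_1,\dots,c_k)\mid c\in X\}\subseteq (A^k)^{\Z^{d-1}}.
\]

\subsection*{Group shifts and their homomorphisms}

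Let $\G$ be a finite group. A \emph{group shift} is a closed, translation invariant subgroup $\X$ of $\G^{\Z^d}$. In dimension $0$ this is just a subgroup of $\G$. All identity elements are written $\id$.

A \emph{group shift homomorphism} $F:\X\to\HH^{\Z^d}$ is a group homomorphism of the form $F(c)(\vec u)=f(\tau^{\vec u}(c)|_N)$ with $N\subseteq\Z^d$ finite. It is given by the table of its \emph{local rule} $f$. A \emph{group cellular automaton} is a group shift homomorphism from $\X$ into itself. Any homomorphism $\varphi:\G\to\HH$ of finite groups induces a \emph{cell-wise} homomorphism on configurations, which we also denote by $\varphi$. By compactness, slices and homomorphic images of group shifts are group shifts.

The next theorem is the descending chain condition. Its proof follows the usual proof of Hilbert's basis theorem.

\begin{theorem}[\cite{KS}]
\label{thm:dcc}
Every chain $\X_1\supseteq\X_2\supseteq\cdots$ of group shifts in $\G^{\Z^d}$ is eventually constant.
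\end{theorem}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. For $j\geq 1$ and $k\geq 0$ let
\[
M_{j,k}=\{c_0\mid c\in\X_j \text{ and } c_i=\id \text{ for } -k\leq i<0\}.
\]
These are group shifts in $\G^{\Z^{d-1}}$, and they decrease in both indices. By the inductive hypothesis $M_{j,j}$ is constant from some $j=s$ on, so by monotonicity $M_{j,k}=M_{s,s}$ for all $j,k\geq s$. The finitely many chains $(M_{j,k})_j$ with $k<s$ are eventually constant as well. Hence there is $t$ such that $M_{j,k}=M_{t,k}$ for all $j\geq t$ and all $k$.

Let $j\geq t$ and $c\in\X_t$. Suppose that $e\in\X_j$ agrees with $c$ on the $k$ layers $i-k,\dots,i-1$. Then $e^{-1}c\in\X_t$ is trivial on these layers, so $e_i^{-1}c_i\in M_{t,k}=M_{j,k}$. Thus some $z\in\X_j$ is trivial on the same layers and has $z_i=e_i^{-1}c_i$, and $ez\in\X_j$ agrees with $c$ on the layers $i-k,\dots,i$. Starting from $k=0$ and $e=\id$, we can therefore match $c$ on any finite interval of layers. As $\X_j$ is closed, $c\in\X_j$.
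\end{proof}

\section{Algorithms for group shifts}
\label{sec:shifts}

We first turn a group shift into a graph, then prove a lemma on labeled graphs, and finally read off the algorithms.

\subsection*{Group shifts as graphs}

Let $d\geq 1$. A \emph{group graph} is a directed graph whose vertex set is $\V=\A^{\Z^{d-1}}$, for a finite group $\A$, and whose edge set $\E\subseteq\V\times\V$ is a group shift over $\A\times\A$. It is given by forbidden patterns for $\E$. A \emph{path} is a finite or infinite sequence of vertices $v_i$ with $(v_i,v_{i+1})\in\E$ for all consecutive indices. The next lemma is the familiar de Bruijn construction.

\begin{lemma}
\label{lem:graph}
Given a group shift $\X\subseteq\G^{\Z^d}$ and $k\geq 1$, one can compute $m\geq k$ and a group graph on $\V=(\G^m)^{\Z^{d-1}}$ whose bi-infinite paths are exactly the sequences $v_i=(c_i,\dots,c_{i+m-1})$, $i\in\Z$, with $c\in\X$.
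\end{lemma}

\begin{proof}
Translate the given forbidden patterns so that their domains lie in $D=\{0,\dots,m\}^d$ for some $m\geq k$. There is a subgroup $R$ of $\G^D$ such that $\X=\XP_{\G^D\setminus R}$, for instance $R=\X|_D$. We find some such $R$ by running Lemma~\ref{lem:semi} in parallel for all subgroups of $\G^D$.

Put an edge from $(a_0,\dots,a_{m-1})$ to $(a_1,\dots,a_m)$ whenever the strip formed by the layers $a_0,\dots,a_m$ shows an element of $R$ on every translate of $D$ inside the strip. This is an explicit local condition, and it defines a group because $R$ is one. The bi-infinite paths are as stated since $\X=\XP_{\G^D\setminus R}$.
\end{proof}

\subsection*{Labels and cosets}

A \emph{labeling} of a group graph is a cell-wise homomorphism $\lambda:\V\to\HH^{\Z^{d-1}}$. The \emph{label} of a path $(v_i)$ is the sequence $(\lambda(v_i))$. For $n\geq 1$, the paths with $n$ vertices form a group shift $\PP_n\subseteq\V^n$. Taking the label and taking the last vertex are cell-wise homomorphisms on $\PP_n$.

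For a non-empty finite sequence $w$ of elements of $\HH^{\Z^{d-1}}$, let $T(w)$ be the set of last vertices of the paths labeled $w$. We define two $(d-1)$-dimensional group shifts:
\[
\LL_n=\{\text{labels of the paths in }\PP_n\},
\qquad
\K_n=T(\underbrace{\id,\dots,\id}_{n}).
\]
Deleting the first vertex of a path shows that $T(a,w)\subseteq T(w)$. In particular $\K_1\supseteq\K_2\supseteq\cdots$.

\begin{lemma}
\label{lem:coset}
Suppose that $\K_n=\K_{n+1}$.
\begin{enumerate}
\item[(a)] A sequence $(y_i)_{i\in\Z}$ is the label of a bi-infinite path if and only if $(y_{i-n},\dots,y_i)\in\LL_{n+1}$ for all $i\in\Z$.
\item[(b)] A vertex is the end of a left-infinite path labeled $\dots,\id,\id$ if and only if it lies in $\K_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are clearly necessary. For sufficiency, note that the paths with a given label $w\in\LL_k$ form a left coset of the group of paths labeled $(\id,\dots,\id)$. Taking last vertices, we see that $T(w)$ is a left coset of $\K_k$.

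Let $(y_i)$ satisfy the condition in (a), and put $T_i=T(y_{i-n+1},\dots,y_i)$. In the inclusion
\[
T(y_{i-n},\dots,y_i)\subseteq T_i
\]
both sides are left cosets of $\K_{n+1}=\K_n$, so they are equal. Thus every vertex of $T_i$ ends a path labeled $(y_{i-n},\dots,y_i)$, and so has a predecessor in $T_{i-1}$. The vertices in $T_i$ have label $y_i$. Walking backwards, we find that every vertex of the non-empty set $T_j$ ends a left-infinite path labeled $(y_i)_{i\leq j}$.

Letting $j\to\infty$ gives (a), because $\V^{\Z}$ is compact, $\E$ is closed and $\lambda$ is continuous. Taking all $y_i=\id$ gives (b), because then $T_j=\K_n$.
\end{proof}

\begin{example}
Let $d=1$ and $\V=(\Z/2\Z)^r$. Join every vector to its cyclic rotation by one place, and label it by its first coordinate. Then $|\K_n|=2^{r-n}$ for $n\leq r$, and the first repetition is $\K_r=\K_{r+1}$. The labels of bi-infinite paths are the binary sequences of period $r$. These contain all words of length $r$, so the length $n+1$ in Lemma~\ref{lem:coset}(a) cannot be reduced.
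\end{example}

\subsection*{Effective constructions}

We can now prove the main theorem. Lemma~4 of~\cite{BK} consists of part (b) together with the case of (a) in which $\varphi$ is the projection $\G_1\times\G_2\to\G_1$.

\begin{theorem}
\label{thm:main}
Given $d\geq 0$, a finite group $\G$ and a group shift $\X\subseteq\G^{\Z^d}$, one can effectively construct
\begin{enumerate}
\item[(a)] the image $\varphi(\X)$, for any given homomorphism $\varphi:\G\to\HH$ of finite groups;
\item[(b)] if $d\geq 1$, the slice $\pi^{(k)}(\X)$, for any given $k\geq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d=0$, part (a) is a computation in finite groups. Let $d\geq 1$ and assume (a) in dimension $d-1$.

For any given labeled group graph we can then find $n$ with $\K_n=\K_{n+1}$, and construct $\K_n$ and $\LL_{n+1}$. Indeed, $\PP_n$ is defined by imposing the forbidden patterns of $\E$ on each pair of consecutive vertices, and its subgroup of paths labeled $(\id,\dots,\id)$ is defined by also forbidding some one-cell patterns. Both $\LL_n$ and $\K_n$ are cell-wise images of these $(d-1)$-dimensional group shifts, so they can be constructed for every $n$. A suitable $n$ exists by Theorem~\ref{thm:dcc}, and we find one by dovetailing the tests $\K_n=\K_{n+1}$ of Lemma~\ref{lem:semi} over all $n$.

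We apply this to the graph that Lemma~\ref{lem:graph} provides for $\X$ and $k$, taking $k=1$ in part (a).

\smallskip
(a) Use the labeling $\lambda(a_0,\dots,a_{m-1})=\varphi(a_0)$. The labels of the bi-infinite paths are the elements of $\varphi(\X)$, written as sequences of layers. By Lemma~\ref{lem:coset}(a), the forbidden patterns of $\LL_{n+1}$, read as $d$-dimensional patterns over $\HH$ of width $n+1$, define $\varphi(\X)$. This closes the induction.

\smallskip
(b) Label every vertex by $\id$. By Lemma~\ref{lem:coset}(b), we can construct the set of vertices that end a left-infinite path. After reversing all edges, we construct in the same way the set of vertices that begin a right-infinite path. The union of the two lists of forbidden patterns defines the set of vertices that lie on a bi-infinite path, which is $\pi^{(m)}(\X)$. Finally, $\pi^{(k)}(\X)$ is its image under the projection $\G^m\to\G^k$ onto the first $k$ coordinates, and (a) applies.
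\end{proof}

The passage to general projections and images is routine, and is done as in~\cite{BK}.

\begin{corollary}
\label{cor:projection}
Given a group shift $\X\subseteq\G^{\Z^d}$, a number $0\leq k\leq d$ and a finite $D\subseteq\Z^{d-k}$, one can effectively construct $\X|_{D\times\Z^k}$ as a $k$-dimensional group shift over $\G^D$. Consequently, inclusion and equality of given group shifts are decidable.
\end{corollary}

\begin{proof}
We may assume that $D\subseteq B=\{1,\dots,r\}^{d-k}$. Taking the $r$-slice $d-k$ times yields $\X|_{B\times\Z^k}$, to which we apply the restriction homomorphism $\G^B\to\G^D$. The case $k=0$ computes the finite set $\X|_D$. This decides inclusion, since $\X\subseteq\XP_Q$ if and only if no $q\in Q$ belongs to $\X|_D$, where $D$ is the domain of $q$.
\end{proof}

\begin{corollary}
\label{cor:image}
The image $F(\X)$ of a given group shift $\X\subseteq\G^{\Z^d}$ under a given group shift homomorphism $F:\X\to\HH^{\Z^d}$ can be effectively constructed.
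\end{corollary}

\begin{proof}
The set $\{(c,F(c))\mid c\in\X\}$ is a group shift over $\G\times\HH$. It is defined by the forbidden patterns of $\X$ in the first component together with the patterns that violate the local rule. Apply Theorem~\ref{thm:main}(a) with the projection $\G\times\HH\to\HH$.
\end{proof}

\section{Algorithms for group cellular automata}
\label{sec:ca}

For completeness we derive the decidability results of~\cite{BK}. The reductions in this section are essentially theirs. Throughout, $F:\X\to\X$ is a given group cellular automaton on a given group shift $\X\subseteq\G^{\Z^d}$.

\subsection*{Limit sets and traces}

The \emph{limit set} of $F$ is $\Omega_F=\bigcap_{j\geq 0}F^j(\X)$. An \emph{orbit} is a sequence $(c^{(j)})_{j\in\Z}$ in $\X$ with $c^{(j+1)}=F(c^{(j)})$ for all $j$. For finite $D\subseteq\Z^d$, the \emph{trace} $\Tr_D(F)\subseteq(\G^D)^{\Z}$ consists of the sequences $(c^{(j)}|_D)_{j\in\Z}$ obtained from orbits.

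\begin{lemma}
\label{lem:limit}
We have $\Omega_F=F^s(\X)$ for some $s$, and every element of $\Omega_F$ lies on an orbit. The group shifts $\Omega_F$ and $\Tr_D(F)$ can be effectively constructed.
\end{lemma}

\begin{proof}
Using Corollaries~\ref{cor:projection} and~\ref{cor:image}, construct $\X\supseteq F(\X)\supseteq F^2(\X)\supseteq\cdots$ until $F^s(\X)=F^{s+1}(\X)$. This happens by Theorem~\ref{thm:dcc}. Then $\Omega_F=F^s(\X)$ is mapped onto itself, so each of its elements lies on an orbit.

With time as the last coordinate, the orbits form a $(d+1)$-dimensional group shift. It is defined by the forbidden patterns of $\X$ and the violations of the local rule. Its restriction to $D\times\Z$ is $\Tr_D(F)$, so Corollary~\ref{cor:projection} applies.
\end{proof}

\subsection*{Decidable properties}

The automaton $F$ is \emph{nilpotent} if $\Omega_F$ is a singleton. It is \emph{eventually periodic} if $F^{j+p}=F^j$ for some $j\geq 0$ and $p\geq 1$, and \emph{periodic} if one can take $j=0$. Call a finite set $D\subseteq\Z^d$ \emph{controlled at} $c\in\X$ if there is a finite $B\subseteq\Z^d$ such that every $e\in\X$ with $e|_B=c|_B$ satisfies $F^j(e)|_D=F^j(c)|_D$ for all $j\geq 0$. Then $F$ is \emph{equicontinuous} if every $D$ is controlled at every $c$, and \emph{sensitive} if some $D$ is controlled at no $c$.

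\begin{theorem}[\cite{BK}]
Injectivity, surjectivity, nilpotency, eventual periodicity, periodicity, equicontinuity and sensitivity of $F$ are decidable.
\end{theorem}

\begin{proof}
The first three properties say that $\ker F=\{\id\}$, that $F(\X)=\X$, and that $\Omega_F=\{\id\}$. The kernel is obtained from $\X$ by forbidding the patterns that the local rule does not send to $\id$. So all these group shifts can be constructed, and Corollary~\ref{cor:projection} compares them.

Next we show that the following are equivalent: (i) $F$ is eventually periodic, (ii) $F$ is equicontinuous, (iii) $F$ is not sensitive, (iv) $\Tr_{\{\vec 0\}}(F)$ is finite.

Under (i), $F$ has finitely many distinct powers, all continuous, which gives (ii). Clearly (ii) implies (iii). Under (iii), the set $\{\vec 0\}$ is controlled at some $c$, by some $B$. If $x,x'\in\X$ agree on $B$, then $cx^{-1}x'$ agrees with $c$ on $B$, and hence $F^j(x)(\vec 0)=F^j(x')(\vec 0)$ for all $j\geq 0$. So the trace has at most $|\G^B|$ words of each length, which gives (iv). Under (iv), the elements of the trace have a common period $p$. By translation invariance and Lemma~\ref{lem:limit}, $F^p$ is the identity on $\Omega_F=F^s(\X)$, which gives (i).

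Condition (iv) is decidable: a one-dimensional subshift of finite type is finite exactly when its de Bruijn graph, restricted to the vertices on bi-infinite paths, is a disjoint union of cycles. Finally, $F$ is periodic if and only if it is eventually periodic and surjective.
\end{proof}

\subsection*{Transitivity and mixing}

For finite $D\subseteq\Z^d$ and $p,q\in\X|_D$, let $J(p,q)$ be the set of $j\geq 0$ for which some $c\in\X$ has $c|_D=p$ and $F^j(c)|_D=q$. The automaton is \emph{transitive} if all these sets are non-empty, and \emph{mixing} if all of them are cofinite.

\begin{theorem}[\cite{BK}]
The failure of transitivity and the failure of mixing are semi-decidable for $F$.
\end{theorem}

\begin{proof}
First test surjectivity. If it fails, there are $D$ and $q\in\X|_D\setminus F(\X)|_D$. Then $J(\id,q)$ is empty, so $F$ has neither property. Otherwise every configuration of $\X$ lies on an orbit, and $j\in J(p,q)$ if and only if some word of length $j+1$ in $\Tr_D(F)$ begins with $p$ and ends with $q$. From the forbidden patterns of the trace we thus obtain a finite automaton that accepts $J(p,q)$ in unary, and we can test whether this set is empty and whether it is cofinite. Search through all $D$, $p$ and $q$ for a violation.
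\end{proof}

\section{Conclusions}

Images and projections of group shifts can be computed by one recursion on the dimension, with the single stopping condition $\K_n=\K_{n+1}$. The descending chain condition guarantees that this condition is met, and a comparison of two cosets shows that it suffices. The decidability of the language of a group shift, from which the proof in~\cite{BK} starts, comes out here as the projection to dimension zero. The results of~\cite{BK} on jointly periodic points, surjunctivity and the Garden-of-Eden theorem do not depend on effective projections, and we have not revisited them. As with the original proof, we obtain no useful bound on the running time, since Theorem~\ref{thm:dcc} does not say how soon the chain $\K_n$ repeats.

\end{document}
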